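\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Otilde}{\tilde O}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\zset}{\mathbb{Z}}
\newcommand{\rset}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\etamax}{\eta^{\max}}
\newcommand{\etamin}{\eta^{\min}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short proof of rapid mixing for the solid-on-solid model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the single-site Glauber dynamics for the $n\times n$
solid-on-solid model mixes in $O(n^3\log n)$ steps at every temperature. This
implies the $\Otilde(n^{3.5})$ bound of Martinelli and Sinclair, and reduces the
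polylogarithmic factor in the later $\Otilde(n^3)$ bound of Caputo, Martinelli and
Toninelli to the conjectured single logarithm. The proof uses no auxiliary dynamics,
censoring or induction on scales. It rests on one equilibrium covariance inequality
for increasing functions, which we obtain by conditioning on a single height.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The $n\times n$ {\it solid-on-solid (SOS)\/} model is a random contour drawn in a
square box. The contour has a height $\eta(i)\in[0,n]$ above each position
$i\in[1,n]$,\footnote{Intervals $[a,b]$ consist of integers, and are empty if $b<a$.
The notation $\Otilde(\cdot)$ suppresses powers of $\log n$.} and its ends are pinned
at $\eta(0)=\eta(n+1)=0$. At inverse temperature $\beta>0$ its law is the
{\it Gibbs distribution}
\begin{equation}\label{eq:gibbs}
  \mu(\eta)=Z^{-1}\exp\Bigl\{-\beta\sum\nolimits_{i=1}^{n+1}|\eta(i)-\eta(i-1)|\Bigr\},
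\end{equation}
where $Z$ normalizes the total mass to one. We study the {\it single-site Glauber
dynamics}, in which each step picks a random position and tries to move the height
there up or down by one. The question is how many steps are needed to come close
to~$\mu$ from the worst starting contour.

The model is a standard approximation to an interface of the low-temperature Ising
model, for which polynomial mixing with plus boundary conditions was proved only
recently, by Ganguly and Gheissari~\cite{GG}. It is also a test case for methods,
because neighboring heights can differ by as much as~$n$ while each move has size one.

Martinelli and Sinclair~\cite{MS} proved that the mixing time is $\Otilde(n^{3.5})$
and $\Omega(n^3)$. For the upper bound they first analyze, by Wilson's
method~\cite{wilson}, a chain that resamples a whole column at once. They then
simulate that chain by single-site moves, using the censoring inequality of Peres and
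Winkler~\cite{PW} and bounds on the gradients. The highest contour is brought down in
about $\sqrt n$ stages, and the lowest is treated by a separate recursion.
Caputo, Martinelli and Toninelli~\cite{CMT} combined these tools with a comparison to
motion by mean curvature. They obtained $O(n^3\log^{\alpha}n)$ steps for any
$\alpha>21$, with slightly different transition probabilities and also for tilted
boundary conditions, and they recorded $O(n^3\log n)$ as the conjectured bound. For real
heights and whole-column updates, Caputo, Labb\'e and Lacoin~\cite{CLL} proved cutoff,
and pointed to the $\pm1$ dynamics as a harder problem.

We prove the following by a direct argument.

\begin{theorem}\label{thm:main}
For every $\beta>0$, the single-site dynamics for the $n\times n$ SOS model has mixing
time $O(n^3\log n)$. In particular, the mixing time is $\Otilde(n^{3.5})$.
\end{theorem}

By the lower bound of~\cite{MS}, this is within a factor $O(\log n)$ of the truth.
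To our knowledge the bound $O(n^3\log n)$ is new.

\medskip
Let $\nabla_jf$ be the change in a function~$f$ when the height at~$j$ is raised by
one. The center of the proof is the inequality
\begin{equation}\label{eq:key}
  \Cov_\mu\bigl(f,\eta(i)\bigr)\le Cn\sum_{j=1}^n\mu(\nabla_jf)
  \qquad\text{for all increasing $f$ and all $i\in[1,n]$.}
\end{equation}
The argument has three steps.

\medskip\noindent
(a) The left side of~\eqref{eq:key} depends on~$f$ only through
$g(y)=\mu(f\mid\eta(i)=y)$. Since $\eta(i)$ is log-concave with Gaussian tails on the
scale~$\sqrt n$, the covariance is at most $Cn$ times the average increment of~$g$
(Section~\ref{sec:height}).

\medskip\noindent
(b) Changing the conditioning from $\eta(i)=y$ to $\eta(i)=y+1$ lifts a random
{\it interval\/} of the contour by one unit. Lifting an interval changes only two
gradients, so it changes~$\mu$ by a bounded factor, however rough the contour is. It
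follows that the average increment of~$g$ is at most $C\sum_j\mu(\nabla_jf)$
(Section~\ref{sec:raise}). This is why we never have to control gradients.

\medskip\noindent
(c) Inequality~\eqref{eq:key} implies that the expected area between the chains started
from the highest and lowest contours shrinks by a factor $1-c/n^3$ at every step
(Section~\ref{sec:proof}).

\medskip
The reduction in~(c) is due to Feng, Guo and Zhang~\cite{FGZ}. They introduced it for
the random-cluster model, where they proved the required ``monotone edge-count
Poincar\'e inequality'' using even subgraphs. We repeat the reduction in full, as it
takes only a few lines. Our contribution is~\eqref{eq:key} and its proof through~(a)
and~(b). The devices used there are classical: the covariance identity behind Stein
kernels (see~\cite{ERS}), stochastic ordering from log-concavity in the spirit of
Efron~\cite{Efron}, canonical paths~\cite{JS}, and rotation of a bridge to its
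minimum~\cite{Vervaat}. No result of \cite{MS}, \cite{CMT} or~\cite{FGZ} is assumed in
the proof.

\section{Preliminaries}\label{sec:prelims}

Throughout, $C$ and $c$ denote positive constants that depend only on~$\beta$ and may
change from one occurrence to the next.

\medskip\noindent
{\bf Gibbs distribution.}
Let $\Omega_n=[0,n]^n$, write $\mu(f)$ for the mean of~$f$ under~$\mu$, and let
$\one_I\in\zset^n$ be the indicator of $I\subseteq[1,n]$. If $I$ is an interval, then
adding $\pm\one_I$ changes at most two terms of the sum in~\eqref{eq:gibbs}, each by
one. Hence
\begin{equation}\label{eq:shift}
  \mu(\eta)\le e^{2\beta}\mu(\eta\pm\one_I)
  \qquad\text{whenever $\eta$ and $\eta\pm\one_I$ lie in $\Omega_n$.}
\end{equation}
For $f:\Omega_n\to\rset$ and $\eta\in\zset^n$, put
$\nabla_jf(\eta)=f(\eta+\one_{\{j\}})-f(\eta)$ if both arguments lie in~$\Omega_n$,
and $\nabla_jf(\eta)=0$ otherwise.

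\medskip\noindent
{\bf Single-site dynamics.}
We use the chain of~\cite{MS}. Choose $i\in[1,n]$ uniformly, let $a\le b$ be the two
heights $\eta(i\pm1)$, and set
\[
  p^+=\begin{cases}\frac14e^{-2\beta}&\text{if }\eta(i)\ge b,\\[2pt]
                   \frac14&\text{otherwise,}\end{cases}
  \qquad\qquad
  p^-=\begin{cases}\frac14e^{-2\beta}&\text{if }\eta(i)\le a,\\[2pt]
                   \frac14&\text{otherwise.}\end{cases}
\]
Draw $r$ uniformly from $(0,1)$. Raise $\eta(i)$ by one if $r<p^+$, and lower it by one
if $r>1-p^-$; a move that would leave $[0,n]$ is ignored. These are the Metropolis
probabilities for~$\mu$, so the transition matrix~$P$ is reversible with respect
to~$\mu$. Every allowed $\pm1$ move has probability at least $e^{-2\beta}/(4n)$.

\medskip\noindent
{\bf Mixing time.}
With $\|\cdot\|$ denoting variation distance, let
\[
  d(t)=\max_{\xi\in\Omega_n}\|P^t(\xi,\cdot)-\mu\|.
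\]
The mixing time is the least~$t$ with $d(t)\le1/(2e)$.

\medskip\noindent
{\bf Monotonicity and coupling.}
Write $\eta\preceq\xi$ if $\eta(i)\le\xi(i)$ for all~$i$, and call $f$ {\it increasing\/}
if $\eta\preceq\xi$ implies $f(\eta)\le f(\xi)$. Running all copies of the chain with
the same $i$ and~$r$ preserves this order. Indeed, suppose $\eta\preceq\xi$. If
$\eta(i)=\xi(i)$, then $p^+$ is at least as large for~$\xi$ as for~$\eta$, and $p^-$ is
at most as large. If $\eta(i)<\xi(i)$, the two heights cannot cross, because
$p^\pm\le\frac14$ prevents them from moving in opposite directions.

It follows that $Pf$ is increasing whenever $f$ is. Also, let $\etamax_t$ and
$\etamin_t$ be the coupled copies started from $\etamax\equiv n$ and $\etamin\equiv0$.
Every other copy, including a stationary one, stays between them. So, as
in~\cite{ProppWilson},
\begin{equation}\label{eq:sandwich}
  d(t)\le\Pr[\etamax_t\ne\etamin_t]\le
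  D(t):=\sum_{i=1}^n\E\bigl[\etamax_t(i)-\etamin_t(i)\bigr].
\end{equation}

\medskip\noindent
{\bf Log-concavity.}
A summable sequence $u:\zset\to\rset_{\ge0}$ is {\it log-concave\/} if its support is an
interval and $u(y)^2\ge u(y-1)u(y+1)$ for all~$y$. Products of log-concave sequences
are log-concave, and so are convolutions~\cite{KG}. Put $w(x)=e^{-\beta|x|}$ and define
\[
  Z_1=\one_{[0,n]}\,w,\qquad Z_{k+1}=\one_{[0,n]}\,(Z_k*w).
\]
Thus $Z_k(y)$ is the total weight of the $k$-step paths from $0$ to~$y$ that stay in
$[0,n]$. By induction, each $Z_k$ is log-concave with support $[0,n]$. Two facts can
now be read off from~\eqref{eq:gibbs}.

\smallskip\noindent
(i) The law of $\eta(i)$ is proportional to $Z_iZ_{n+1-i}$, so it is log-concave with
support $[0,n]$.

\smallskip\noindent
(ii) Given $\eta(i)$, the heights on the two sides of~$i$ form two independent Markov
chains, read outwards from~$i$. If the current height is~$u$ and the next position is
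at distance~$k$ from the endpoint being approached ($0$ or $n+1$), then the next
height has law
\begin{equation}\label{eq:kernel}
  Q_k(u,z)\propto w(z-u)\,Z_k(z).
\end{equation}

\section{The Height at a Single Position}\label{sec:height}

Fix $i\in[1,n]$. Let $Y$ be the height $\eta(i)$ under~$\mu$, and let $\rho$ be its
law. This section proves the one-dimensional form of~\eqref{eq:key}.

\begin{proposition}\label{prop:oned}
For every non-decreasing $g:[0,n]\to\rset$,
\[
  \Cov\bigl(g(Y),Y\bigr)\le Cn\sum_{y=0}^{n-1}\rho(y)\bigl(g(y+1)-g(y)\bigr).
\]
\end{proposition}

For a Gaussian variable of variance~$n$, the analogous statement is integration by
parts. Besides log-concavity, we need only that $Y$ has Gaussian tails. This is a
routine random walk estimate, which is proved in the appendix.

\begin{lemma}\label{lem:tail}
There are $C_0,c_0>0$, depending only on~$\beta$, such that
$\Pr[Y\ge y]\le C_0e^{-c_0y^2/n}$ for all $y\in[0,n]$.
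\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:oned}]
Let $m=\E[Y]$. Writing $g(Y)=g(0)+\sum_{y<Y}(g(y+1)-g(y))$ gives
\[
  \Cov\bigl(g(Y),Y\bigr)=\sum_{y=0}^{n-1}T(y)\bigl(g(y+1)-g(y)\bigr),
\]
where $T(y)=\E[Y-m;\,Y>y]=\E[m-Y;\,Y\le y]$. So it is enough to show that
$T(y)\le Cn\rho(y)$.

Summing Lemma~\ref{lem:tail} over~$y$ gives $m\le C\sqrt n$. Since
$\Pr[Y\le2m]\ge\frac12$, a point $y^*$ maximizing~$\rho$ has $\rho(y^*)\ge c/\sqrt n$.
By log-concavity, for each $k\ge0$ the ratio $\rho(y-k)/\rho(y)$ is non-decreasing in
$y\in[0,n]$, and $\rho(y+k)/\rho(y)$ is non-increasing. Summing over~$k$, we see that
\[
  \frac{\Pr[Y\le y]}{\rho(y)}\qquad\text{and}\qquad h(y):=\frac{\rho(y)}{\Pr[Y\ge y]}
\]
are both non-decreasing on $[0,n]$.

If $y\le y^*$, this already gives
\[
  T(y)\le m\Pr[Y\le y]\le m\,\rho(y)/\rho(y^*)\le Cn\rho(y).
\]

Now let $y>y^*$ and write $h=h(y)$. Then $h\ge h(y^*)\ge\rho(y^*)\ge c/\sqrt n$.
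Because $\Pr[Y\ge z+1]=(1-h(z))\Pr[Y\ge z]$, the monotonicity of $h(\cdot)$ also gives
\begin{equation}\label{eq:hazard}
  (1-h)^y\le\Pr[Y\ge y],\qquad \Pr[Y\ge y+k]\le(1-h)^k\Pr[Y\ge y].
\end{equation}
We claim that $h\ge cy/n$. Fix $K\ge1$ with $C_0\le e^{c_0K^2/2}$. For $y\le K\sqrt n$
the claim follows from $h\ge c/\sqrt n$. For $y>K\sqrt n$, Lemma~\ref{lem:tail} and the
first inequality in~\eqref{eq:hazard} give $(1-h)^y\le e^{-c_0y^2/(2n)}$. Hence
$h\ge1-e^{-c_0y/(2n)}\ge cy/n$, as $y\le n$.

Thus both $y/h$ and $1/h^2$ are at most~$Cn$, and the second inequality
in~\eqref{eq:hazard} yields
\[
  T(y)\le\E[Y;\,Y\ge y]=y\Pr[Y\ge y]+\sum_{k\ge1}\Pr[Y\ge y+k]
  \le\Bigl(y+\frac1h\Bigr)\frac{\rho(y)}{h}\le Cn\rho(y).\qedhere
\]
\end{proof}

\begin{remark}
The exponent $3.5$ needs less. For $y>y^*$, the bound $h\ge c/\sqrt n$ alone gives
$T(y)\le n\Pr[Y\ge y]\le Cn^{3/2}\rho(y)$. With this in place of the last two
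paragraphs, the next section gives mixing time $O(n^{3.5}\log n)$.
\end{remark}

\section{The Single-Site Dynamics}\label{sec:single}

We now prove Theorem~\ref{thm:main} in the following quantitative form.

\begin{theorem}\label{thm:main2}
For every $\beta>0$ there is $c>0$ such that $d(t)\le n^2e^{-ct/n^3}$ for all $n\ge1$
and $t\ge0$.
\end{theorem}

In Section~\ref{sec:raise} we pass from Proposition~\ref{prop:oned}
to~\eqref{eq:key}, and in Section~\ref{sec:proof} we apply~\eqref{eq:key} to the
dynamics.

\subsection{Raising one height}\label{sec:raise}
Keep $i$ and $\rho$ as in Section~\ref{sec:height}. We first describe how the
equilibrium contour responds when the height at~$i$ is raised by one.

\begin{lemma}\label{lem:interval}
For each $y\in[0,n-1]$ there is a coupling of $X\sim\mu(\cdot\mid\eta(i)=y)$ and
$X'\sim\mu(\cdot\mid\eta(i)=y+1)$ such that $X'=X+\one_{[L,R]}$ for a random interval
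$[L,R]$ containing~$i$.
\end{lemma}

\begin{proof}
Let $0\le u<n$, $V\sim Q_k(u,\cdot)$ and $V'\sim Q_k(u+1,\cdot)$.
By~\eqref{eq:kernel},
\[
  \frac{\Pr[V'=z]}{\Pr[V=z]}\propto\frac{w(z-u-1)}{w(z-u)},\qquad\qquad
  \frac{\Pr[V+1=z]}{\Pr[V'=z]}\propto\frac{Z_k(z-1)}{Z_k(z)}.
\]
The first ratio is non-decreasing on $[0,n]$, since $w$ is log-concave. The second is
non-decreasing on $[0,n+1]$, since $Z_k$ is log-concave (its end values are $0$
and~$\infty$). A non-decreasing likelihood ratio implies stochastic domination. So if
$V$ and $V'$ are obtained by inverting their distribution functions at the same
uniform variable, then $V\le V'\le V+1$.

Generate $X$ and $X'$ outwards from~$i$ in this way, with one fresh uniform variable
for each position, shared by the two contours. The difference $X'-X$ equals $1$ at~$i$.
At each step outwards, a difference of~$1$ becomes $0$ or~$1$, and a difference of~$0$
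remains~$0$.
\end{proof}

Next we lift the interval one position at a time. The order is chosen so that each
intermediate contour is a {\it deterministic\/} interval shift of $X$ or of~$X'$.

\begin{lemma}\label{lem:path}
Let $f$ be increasing and let $g(y)=\mu(f\mid\eta(i)=y)$. Then $g$ is non-decreasing,
and
\[
  \sum_{y=0}^{n-1}\rho(y)\bigl(g(y+1)-g(y)\bigr)\le e^{4\beta}\sum_{j=1}^n\mu(\nabla_jf).
\]
\end{lemma}

\begin{proof}
With $X,X'$ as in Lemma~\ref{lem:interval}, we have $g(y+1)-g(y)=\E[f(X')-f(X)]\ge0$.
Move from $X$ to~$X'$ by raising first the positions $i,i+1,\dots,R$, and then the
positions $L,L+1,\dots,i-1$. All contours on the way lie between $X$ and~$X'$, hence
in~$\Omega_n$. Just before position~$j$ is raised, the contour is $X+\one_{[i,j-1]}$ if
$j\ge i$, and $X'-\one_{[j,i-1]}$ if $j<i$. Since $\nabla_jf\ge0$ everywhere, we may add
in the terms with $j\notin[L,R]$ and get
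\[
  f(X')-f(X)\le\sum_{j\ge i}\nabla_jf\bigl(X+\one_{[i,j-1]}\bigr)
              +\sum_{j<i}\nabla_jf\bigl(X'-\one_{[j,i-1]}\bigr).
\]
Take expectations, multiply by $\rho(y)$, and sum over $y\in[0,n-1]$. In the terms
involving~$X'$, use $\rho(y)\le e^{2\beta}\rho(y+1)$, which follows
from~\eqref{eq:shift} with $I=\{i\}$. The sum over~$y$ then removes the conditioning,
so the quantity to be bounded is at most
\[
  \sum_{j\ge i}\sum_{\eta\in\Omega_n}\mu(\eta)\,\nabla_jf\bigl(\eta+\one_{[i,j-1]}\bigr)
  +e^{2\beta}\sum_{j<i}\sum_{\eta\in\Omega_n}\mu(\eta)\,
   \nabla_jf\bigl(\eta-\one_{[j,i-1]}\bigr).
\]
Each shift is injective, and $\nabla_jf$ vanishes outside~$\Omega_n$. So
by~\eqref{eq:shift}, each inner sum is at most $e^{2\beta}\mu(\nabla_jf)$.
\end{proof}

Since $\Cov_\mu(f,\eta(i))=\Cov(g(Y),Y)$, Proposition~\ref{prop:oned} and
Lemma~\ref{lem:path} together prove~\eqref{eq:key}.

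\subsection{Proof of Theorem~\ref{thm:main2}}\label{sec:proof}
Here we follow~\cite{FGZ}. Let $A(\eta)=\sum_i\eta(i)$ be the area under the contour,
and define
\[
  f_0(\eta)=\frac{\one\{\eta=\etamax\}}{\mu(\etamax)}
           -\frac{\one\{\eta=\etamin\}}{\mu(\etamin)},\qquad f_t=P^tf_0.
\]
The function $f_0$ is increasing, and therefore so is every~$f_t$. By reversibility,
$\mu(\eta)f_t(\eta)=P^t(\etamax,\eta)-P^t(\etamin,\eta)$. Hence $\mu(f_t)=0$ and
$D(t)=\mu(f_tA)$. Summing~\eqref{eq:key} over~$i$ gives
\begin{equation}\label{eq:upper}
  D(t)=\sum_{i=1}^n\Cov_\mu\bigl(f_t,\eta(i)\bigr)\le Cn^2\sum_{j=1}^n\mu(\nabla_jf_t).
\end{equation}
On the other hand, using reversibility again,
\begin{align*}
  D(t)-D(t+1)&=\mu\bigl(A\,(f_t-Pf_t)\bigr)\\
  &=\frac12\sum_{\eta,\xi}\mu(\eta)P(\eta,\xi)
     \bigl(A(\xi)-A(\eta)\bigr)\bigl(f_t(\xi)-f_t(\eta)\bigr)\\
  &=\sum_{j=1}^n\ \sum_{\eta:\,\eta(j)<n}\mu(\eta)\,P(\eta,\eta+\one_{\{j\}})\,
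     \nabla_jf_t(\eta)\\
  &\ge\frac{e^{-2\beta}}{4n}\sum_{j=1}^n\mu(\nabla_jf_t).
\end{align*}
Comparing this with~\eqref{eq:upper}, we get $D(t+1)\le(1-c/n^3)D(t)$. As $D(0)=n^2$,
the theorem follows from~\eqref{eq:sandwich}.\qed

\begin{remark}
Every eigenvalue $\lambda\ne1$ of~$P$ satisfies $|\lambda|^t\le2d(t)$
\cite[Section~12.2]{LP}, so the spectral gap is at least $c/n^3$. This matches the
upper bound in~\cite{MS}.
\end{remark}

\begin{remark}
The proof uses only that the chain is monotone and reversible, that it moves one height
by $\pm1$, and that each allowed move has probability at least $c/n$. It therefore also
applies on~$\Omega_n$ to the lazy discrete-time chain with the heat-bath probabilities
of~\cite{CMT}. We have not treated the tilted boundary conditions considered there.
\end{remark}

\appendix
\section{Equilibrium bounds}\label{app:tail}

We prove Lemma~\ref{lem:tail} by using rotations to remove the constraint
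$0\le\eta(i)\le n$, and then applying a maximal inequality.

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Let $N=n+1$. A {\it bridge\/} is a function $s:\zset/N\zset\to\zset$ with $s(0)=0$. Its
weight is $W(s)=\prod_{k=1}^Nw(s(k)-s(k-1))$, and its range is
$\Delta(s)=\max s-\min s$. The weight of a set of bridges is the sum of their weights,
and $\pi$ denotes the probability distribution proportional to~$W$. The $N$ rotations
$s\mapsto s(k+\cdot)-s(k)$ preserve both weight and range. We regard $\Omega_n$ as a
set of bridges, so that $W(\Omega_n)=Z$.

A bridge with $\Delta\le n$, rotated to start at a minimum, lies in~$\Omega_n$. Hence
$W(\Delta\le n)\le NZ$. In the other direction, suppose $\eta\in\Omega_n$ has
$\eta(i)\ge y$. The bridge $\eta+\one_{[1,n]}$ has weight $e^{-2\beta}W(\eta)$, range
greater than~$y$, and a unique minimum, at~$0$. Any rotation of it therefore determines
both the amount of rotation and~$\eta$. Hence
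$W(\Delta>y)\ge Ne^{-2\beta}Z\Pr[Y\ge y]$. Together these bounds give
\begin{equation}\label{eq:rotate}
  \Pr[Y\ge y]\le e^{2\beta}\,\frac{\pi(\Delta>y)}{\pi(\Delta\le n)}.
\end{equation}

Let $(S_k)$ be the random walk from~$0$ whose increments have law proportional to~$w$.
Then $\pi$ is the law of this walk conditioned on $S_N=0$. The increments are centered
and aperiodic, with finite variance. So the local central limit theorem
\cite[Section~7]{Spitzer} gives, for all $k\ge1$,
\[
  \max_x\Pr[S_k=x]\le C/\sqrt k,\qquad\Pr[S_k=0]\ge c/\sqrt k.
\]
If $\Delta(s)>y$, then $|s(k)|>y/2$ for some~$k$. Since $\pi$ is invariant under time
reversal, we may assume $k\le M:=\lfloor N/2\rfloor$ at the cost of a factor~$2$. The
Markov property at time~$M$ then gives
\begin{align*}
  \pi(\Delta>y)&\le2\Pr\Bigl[\max_{k\le M}|S_k|>y/2\Bigr]\,
     \frac{\max_x\Pr[S_{N-M}=x]}{\Pr[S_N=0]}\\
  &\le C\Pr\Bigl[\max_{k\le M}|S_k|>y/2\Bigr].
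\end{align*}
There is $\kappa=\kappa(\beta)>0$ such that $\E[e^{\lambda S_1}]\le e^{\kappa\lambda^2}$
for $|\lambda|\le\beta/2$. By Doob's inequality for the submartingales
$e^{\pm\lambda S_k}$, the last probability is at most
$2e^{-\lambda y/2+\kappa\lambda^2n}$ for $0\le\lambda\le\beta/2$. For $y\in[0,n]$ we may
take $\lambda=\delta y/n$ with $\delta=\min\{\beta/2,\,1/(4\kappa)\}$, and we obtain
\[
  \pi(\Delta>y)\le Ce^{-\delta y^2/(4n)}.
\]
The case $y=n$ shows that $\pi(\Delta\le n)\to1$ as $n\to\infty$. This probability is
positive for every~$n$, so it is bounded below by a constant. Substituting both bounds
into~\eqref{eq:rotate} proves the lemma.
\end{proof}

\end{document}
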